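\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\cb}{\operatorname{cb}}
\newcommand{\MAX}{\operatorname{MAX}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\title{A telescoping proof of the Arias--Rosenthal lifting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\J$ be a nuclear, or just approximately injective, ideal in a
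$C^*$-algebra $\A$, and let $\J\subset Y\subset\A$, where $Y$ is a
$\lambda$-locally reflexive operator space and $Y/\J$ is separable. Arias and
Rosenthal showed that the quotient map of $Y$ onto $Y/\J$ has right inverses of
completely bounded norm less than $\lambda+\ep$ and, by a second argument, a
completely isometric one when $\lambda=1$. We give a single short proof, which
attains the bound $\lambda$ in all cases. It uses an arbitrary approximate unit
of $\J$, and needs neither quasicentrality nor $M$-ideal theory: two local lifts
are joined in several ways, chosen so that the errors telescope in the average.
The same argument yields the operator space versions of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\J$ be a closed two-sided ideal in a $C^*$-algebra $\A$, let $Y$ be a closed
subspace of $\A$ containing $\J$, and let $\pi:Y\to Y/\J$ be the quotient map.

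\begin{problem}
Suppose $Y/\J$ is separable. When does $I_{Y/\J}$ have a completely bounded
\emph{lift}, that is, a completely bounded map $L:Y/\J\to Y$ with
$\pi L=I_{Y/\J}$?
\end{problem}

Such an $L$ gives the completely bounded projection $I-L\pi$ of $Y$ onto $\J$.
Some hypothesis on $Y$ is needed even when $\J$ is the algebra $\K$ of compact
operators on $\ell^2$; see \cite{OR}. Indeed, according to the recent preprint
\cite{ZDT}, there need not be a bounded lift in that case. Our purpose is to give
a short proof of the following positive answer. The terms are recalled in
Definition~\ref{d:basic}.

\begin{main}\label{t:main}
Let $\J\subset Y\subset\A$ be as above, and let $\lambda\ge1$. Suppose that $\J$
is approximately injective (for instance, nuclear), $Y$ is $\lambda$-locally
reflexive, and $Y/\J$ is separable. Then $I_{Y/\J}$ has a lift $L$ with
$\|L\|_{\cb}\le\lambda$. If $\lambda=1$, then $L$ is a complete isometry.
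\end{main}

With $\lambda+\ep$ in place of $\lambda$ when $\lambda>1$, this is the main theorem
of Arias and Rosenthal \cite[Theorems 2 and 2.1]{AR}. The case $Y=\A$ is due to
Effros and Haagerup \cite{EH}.

We follow the plan of \cite{EH} and \cite{AR}, which descends from \cite{An},
\cite{CE} and \cite{Ar}. Local reflexivity supplies lifts on finite-dimensional
subspaces, and these are corrected one after another so that they converge. The
difficulty lies in the correction. Given lifts $S$ on $E$ and $T$ on $F\supset E$,
one needs a lift on $F$ which is close to $S$ on $E$, with no increase in norm.

Two methods have been used for this. The first, which goes back to Arveson
\cite{Ar}, forms $u^{1/2}\theta u^{1/2}+(1-u)^{1/2}T(1-u)^{1/2}$, where $\theta$ is
obtained from $S$ and $u$ belongs to a quasicentral approximate unit. It rests on
the existence of such units \cite{Ar}, \cite{AP} and on a commutator estimate for
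square roots; see \cite{G} and \cite{P} for recent uses. Arias and Rosenthal develop
it into a theory of special $M$-complete approximate identities (M-cai's), from
which they obtain the bound $\lambda+\ep$. The second method works in the bidual
and uses the intersection properties of balls enjoyed by $M$-ideals; see \cite{An},
\cite[\S II.2]{HWW}, \cite{C}, and compare \cite{ER1}. It is used in the Appendix
of \cite{AR}, along with a strengthened local reflexivity principle, for the
isometric assertion.

Our correction needs neither method. For $u,v$ in any approximate unit of $\J$,
extend $uS$ to a map $\theta:F\to\J$ and form
\[
\theta+(1-v)T .
\]
If $v$ is chosen after $\theta$, the two summands are nearly orthogonal, so the norm
is under control. On $E$, this map differs from $S$ by about $(u-v)S$, which need
not be small. But we may repeat the construction with $v$ in the role of $u$, and
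so on. In the average of $m$ such maps these errors telescope, leaving $O(1/m)$.

This averaging, Lemma~\ref{l:patch}, is the contribution of the present note; we
know of no earlier use of it for this purpose. The other ingredients are known, and
we prove them for completeness. Lemma~\ref{l:orth} is the familiar asymptotic
orthogonality of an ideal and the tails $(1-u)y$; its inequality is a variant of the
one in \cite[Definition 1.2]{AR}. Lemma~\ref{l:local} is the standard use of local
reflexivity, as in \cite{EH}. Measuring the error in the quotient, as
Lemma~\ref{l:patch} does, is Arveson's idea \cite{Ar}.

All maps below are linear, and all operator spaces are complete.

\begin{definition}\label{d:basic}
(a) An operator space $Y$ is \emph{$\lambda$-locally reflexive} if every complete
contraction from a finite-dimensional operator space $F$ into $Y^{**}$ is a
point-weak* limit of maps $T:F\to Y$ with $\|T\|_{\cb}\le\lambda$. By rescaling, we
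may then take $\|T\|_{\cb}<\lambda$.

(b) An operator space $X$ is \emph{approximately injective} if, given
finite-dimensional operator spaces $E\subset F$, a map $S:E\to X$ and $\ep>0$,
there is $\theta:F\to X$ with $\|\theta\|_{\cb}\le\|S\|_{\cb}$ and
$\|\theta|_E-S\|<\ep$.
\end{definition}

The definition in \cite{AR} asks in (b) for exact extensions of cb norm less than
$\|S\|_{\cb}+\ep$; it implies ours by rescaling. Nuclear spaces satisfy (b). Indeed,
if $X$ is nuclear, the inclusion $S(E)\subset X$ is a norm limit of products
$\psi\phi$ of complete contractions $\phi:S(E)\to M_n$ and $\psi:M_n\to X$. By the
Arveson--Wittstock theorem, maps into $B(H)$ extend with the same cb norm. So we
may extend $\phi S$ to $F$ and compose with $\psi$.

Beyond this we use only elementary $C^*$-algebra theory, Mazur's theorem that a
convex set has the same weak and norm closures, and the isometric identities
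$\cb(F,Y)=F^*\otimes_{\min}Y$ (for $\dim F<\infty$) and $M_n(Y^{**})=M_n(Y)^{**}$;
see \cite{ER2}.

Section 1 contains the entire proof of Theorem~\ref{t:main}. Section 2 observes
that the same proof applies without an ambient $C^*$-algebra. In particular it
gives the next result, which contains Theorem 2.4 and the Theorem of the Appendix
of \cite{AR}.

\begin{main}\label{t:os}
Let $X\subset Y$ be operator spaces, with $X$ approximately injective, $Y$
$\lambda$-locally reflexive and $Y/X$ separable. Suppose either that $X$ admits a
good (for instance, special) M-cai in $Y$, or that $\lambda=1$ and $X$ is a complete
$M$-ideal in $Y$. Then $I_{Y/X}$ has a lift $L$ with $\|L\|_{\cb}\le\lambda$.
\end{main}

\section{The lifting theorem for ideals}

Assume the hypotheses of Theorem~\ref{t:main}. Fix any approximate unit
$(u_\alpha)$ of $\J$ with $0\le u_\alpha\le1$, and define $U_\alpha:Y\to\J$ by
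$U_\alpha y=u_\alpha y$. We first record all that will be used about these maps.

\begin{lemma}\label{l:orth}
For every finite-dimensional operator space $F$ and all maps $T:F\to Y$ and
$\theta:F\to\J$, the following hold.
\begin{enumerate}
\item[(i)] $U_\alpha x\to x$ for all $x\in\J$.
\item[(ii)] $\varlimsup_\alpha\|U_\alpha T\|_{\cb}\le\|T\|_{\cb}$.
\item[(iii)] $\varlimsup_\alpha\|\theta+(I-U_\alpha)T\|_{\cb}
\le\max\{\|\theta\|_{\cb},\|T\|_{\cb}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (iii) needs proof. Embed $F^*$ in some $B(H)$, so that $\cb(F,Y)$ sits
isometrically in the $C^*$-algebra $B(H)\otimes_{\min}\A$. Let $a$ and $b$ be the
tensors corresponding to $\theta$ and $T$. Then $(I-U_\alpha)T$ corresponds to
$b_\alpha=(1-1\otimes u_\alpha)b$, and $\|b_\alpha\|\le\|b\|$. Both $a^*$ and $ba^*$
lie in the algebraic tensor product $B(H)\otimes\J$, so
\[
a^*b_\alpha\to0\qquad\text{and}\qquad b_\alpha a^*\to0 .
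\]
Pass to the $C^*$-algebra of bounded nets modulo null nets, whose norm is the
$\varlimsup$ of the norms. The classes $s$ of $(a)$ and $t$ of $(b_\alpha)$ satisfy
$s^*t=ts^*=0$. Thus the positive elements $t^*t$ and $s^*s$ have product zero, and
\[
\|s+t\|^2=\|s^*s+t^*t\|=\max\{\|s\|^2,\|t\|^2\}.\qedhere
\]
\end{proof}

If $y\in M_n(Y)$ and $x\in M_n(\J)$, then (i), and (iii) with $\theta=0$, give
$\varlimsup\|(I-U_\alpha)y\|=\varlimsup\|(I-U_\alpha)(y+x)\|\le\|y+x\|$, where the
maps act entrywise. Hence
\begin{equation}\label{e:quot}
\varlimsup_\alpha\|(I-U_\alpha)y\|\le\|\pi y\|\qquad\text{for all }y\in M_n(Y).
\end{equation}

We now come to the main step.

\begin{lemma}\label{l:patch}
Let $E\subset F$ be finite-dimensional operator spaces, and let $S:E\to Y$ and
$T:F\to Y$ have cb norms less than $\lambda$. Let $e_1,\dots,e_n$ lie in the unit
ball of $E$, and let $\ep>0$. Then there is $R:F\to Y$ with $\|R\|_{\cb}<\lambda$,
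$\pi R=\pi T$, and
\[
\|Re_j-Se_j\|<\|\pi Te_j-\pi Se_j\|+\ep\qquad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
Put $y_j=Te_j-Se_j$. By (ii) and \eqref{e:quot}, after passing to a tail of the net
we have, for all $\alpha$ and $j$,
\begin{equation}\label{e:tail}
\|U_\alpha S\|_{\cb}<\lambda\qquad\text{and}\qquad
\|(I-U_\alpha)y_j\|<\|\pi y_j\|+\ep/3 .
\end{equation}
Choose members $U_0,U_1,\dots$ of the net as follows, starting with any $U_0$.
Given $U_{k-1}$, approximate injectivity provides $\theta_k:F\to\J$ with
\begin{equation}\label{e:theta}
\|\theta_k\|_{\cb}<\lambda\qquad\text{and}\qquad\|\theta_k|_E-U_{k-1}S\|<\ep/3 .
\end{equation}
Then (iii) provides $U_k$ such that
\begin{equation}\label{e:Rk}
R_k=\theta_k+(I-U_k)T\qquad\text{satisfies}\qquad\|R_k\|_{\cb}<\lambda .
\end{equation}
Fix $m>6\lambda/\ep$ and let $R=\frac1m(R_1+\dots+R_m)$. Clearly
$\|R\|_{\cb}<\lambda$ and $\pi R=\pi T$. Moreover
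\[
R_ke_j-Se_j=(\theta_ke_j-U_{k-1}Se_j)+(I-U_k)y_j+(U_{k-1}-U_k)Se_j .
\]
The last terms add up to $(U_0-U_m)Se_j$. So by \eqref{e:tail} and \eqref{e:theta},
\[
\|Re_j-Se_j\|<\frac\ep3+\Bigl(\|\pi y_j\|+\frac\ep3\Bigr)+\frac{2\lambda}m
<\|\pi y_j\|+\ep .\qedhere
\]
\end{proof}

Local reflexivity enters only through the next lemma.

\begin{lemma}\label{l:local}
Let $e_1,\dots,e_n\in Y/\J$ have span $F$, and let $\ep>0$. There is $T:F\to Y$ with
$\|T\|_{\cb}<\lambda$ and $\|\pi Te_j-e_j\|<\ep$ for all $j$.
\end{lemma}

\begin{proof}
Take any linear $\rho:F\to Y$ with $\pi\rho=I_F$, and let $\sigma:F\to Y^{**}$ be a
point-weak* cluster point of the net $(I-U_\alpha)\rho$. Then
$\|\sigma\|_{\cb}\le1$ by \eqref{e:quot}, and $\pi^{**}\sigma=I_F$ since
$\pi U_\alpha=0$. By local reflexivity, $\sigma$ is a point-weak* limit of maps
$T_i:F\to Y$ with $\|T_i\|_{\cb}<\lambda$. Thus $(\pi T_ie_j)_{j\le n}$ tends weakly
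to $(e_j)_{j\le n}$ in $(Y/\J)^n$. By Mazur's theorem, some convex combination of the
$T_i$ serves as $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(z_j)$ be dense in the unit ball of $Y/\J$, and let $E_n$ be the span of
$z_1,\dots,z_n$. By Lemma~\ref{l:local} there are $T_n:E_n\to Y$ with
\begin{equation}\label{e:Tn}
\|T_n\|_{\cb}<\lambda\qquad\text{and}\qquad\|\pi T_nz_j-z_j\|<2^{-n}\quad(j\le n).
\end{equation}
Put $L_1=T_1$, and obtain $L_{n+1}:E_{n+1}\to Y$ from Lemma~\ref{l:patch} with
$S=L_n$, $T=T_{n+1}$, $e_j=z_j$ and $\ep=2^{-n}$. Then $\|L_n\|_{\cb}<\lambda$ and
$\pi L_n=\pi T_n$ for all $n$, and
\[
\|L_{n+1}z_j-L_nz_j\|<\|\pi T_{n+1}z_j-\pi T_nz_j\|+2^{-n}<3\cdot2^{-n}
\qquad(j\le n).
\]
Hence $(L_n)$ converges pointwise on $\bigcup E_n$. The limit has cb norm at most
$\lambda$, and so extends to a map $L:Y/\J\to Y$ with $\|L\|_{\cb}\le\lambda$. By
\eqref{e:Tn}, $\pi Lz_j=z_j$ for all $j$, so $L$ is a lift. If $\lambda=1$, both $L$
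and its left inverse $\pi$ are complete contractions, so $L$ is a complete isometry.
\end{proof}

\section{Operator space versions and complements}

Now let $X\subset Y$ be arbitrary operator spaces, with quotient map $\pi:Y\to Y/X$.

\begin{definition}
(a) A \emph{cut-off net} for $X$ in $Y$ is a net of maps $U_\alpha:Y\to X$ satisfying
(i)--(iii) of Lemma~\ref{l:orth}, with $X$ in place of $\J$.

(b) A bounded map $\varphi$ from an operator space $Z$ to $Y/X$ is
\emph{$\lambda$-locally liftable} if, for all $e_1,\dots,e_n\in Z$ and $\ep>0$, there
is a map $T$ from the span of the $e_j$ to $Y$ with $\|T\|_{\cb}<\lambda$ and
$\|\pi Te_j-\varphi e_j\|<\ep$ for all $j$.
\end{definition}

\begin{theorem}\label{t:gen}
Suppose that $X$ is approximately injective and has a cut-off net in $Y$.
\begin{enumerate}
\item[(a)] If $Z$ is separable and $\varphi:Z\to Y/X$ is $\lambda$-locally liftable,
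then there is $L:Z\to Y$ with $\pi L=\varphi$ and $\|L\|_{\cb}\le\lambda$.
\item[(b)] If $Y$ is $\lambda$-locally reflexive, then $I_{Y/X}$ is $\lambda$-locally
liftable.
\end{enumerate}
\end{theorem}

\begin{proof}
After Lemma~\ref{l:orth}, Section 1 used nothing about $(U_\alpha)$ but (i)--(iii).
So (b) is Lemma~\ref{l:local}. For (a), follow the proof of Theorem~\ref{t:main} with
$(z_j)$ dense in the unit ball of $Z$, and with $\|\pi T_nz_j-\varphi z_j\|<2^{-n}$ in
\eqref{e:Tn}.
\end{proof}

We recall the notions appearing in Theorem~\ref{t:os}. A \emph{good M-cai}
\cite[Definition 1.3]{AR} is a net of maps $U_\alpha:Y\to X$ satisfying (i), for which
there are maps $V_\alpha:Y\to Y$ such that $(I-V_\alpha)Y\subset X$,
$U_\alpha y+V_\alpha y\to y$ for all $y\in Y$, and
\begin{equation}\label{e:good}
(y,y')\mapsto U_\alpha y+V_\alpha y'\quad
\text{is a complete contraction on }Y\oplus_\infty Y .
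\end{equation}
A special M-cai is a good one satisfying further conditions on its powers. The space
$X$ is a \emph{complete $M$-ideal} in $Y$ if $Y^{**}=X^{\perp\perp}\oplus_\infty W$
completely isometrically, for some subspace $W$. Theorem~\ref{t:os} is immediate from
Theorem~\ref{t:gen} and the following observation.

\begin{proposition}\label{p:nets}
$X$ has a cut-off net in $Y$ in each of these cases.
\begin{enumerate}
\item[(a)] $X$ admits a good M-cai in $Y$.
\item[(b)] $X$ is a complete $M$-ideal in $Y$, and $Y$ is $1$-locally reflexive.
\end{enumerate}
\end{proposition}

\begin{proof}
On a fixed finite-dimensional domain, pointwise norm convergence implies convergence
in cb norm. We use this in both parts.

(a) The M-cai is itself a cut-off net. Indeed, \eqref{e:good} gives (ii). It also gives
(iii), because $\theta+(I-U_\alpha)T-(U_\alpha\theta+V_\alpha T)\to0$ pointwise on $F$.

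(b) Let $P$ be the projection of $Y^{**}$ onto $X^{\perp\perp}$ along $W$. Fix a
finite-dimensional $G\subset Y$ and $\ep>0$. The complete contraction
$(y,y')\mapsto Py+(I-P)y'$ on $G\oplus_\infty G$ is a point-weak* limit of complete
contractions $(y,y')\mapsto A_iy+B_iy'$ with values in $Y$. The maps
\[
A_i+B_i-I_G,\qquad(I_G-A_i)|_{G\cap X},\qquad\pi A_i
\]
tend to zero pointwise weakly. By Mazur's theorem we may pass to convex combinations
and assume that all three tend to zero in norm. Since $\pi A_i\to0$, altering $A_i$ on a
basis of $G$ gives maps $A_i':G\to X$ with $A_i'-A_i\to0$. For large $i$, the map
$U=A_i'$ therefore satisfies $\|(I-U)|_{G\cap X}\|\le\ep$ and $\|U\|_{\cb}\le1+\ep$, and
$(x,y)\mapsto x+(I-U)y$ has cb norm at most $1+\ep$ on $(G\cap X)\oplus_\infty G$. Let
$U_{(G,\ep)}:Y\to X$ be any linear extension of $U$. As $G$ increases and $\ep$
decreases, these maps form a cut-off net.
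\end{proof}

\begin{remarks}
1. Condition (ii) may be omitted in Theorem~\ref{t:gen}. It was used only for the first
inequality in \eqref{e:tail}. The other requirements on $U_k$ in \eqref{e:tail} and
\eqref{e:Rk} are convex and hold on a tail of the net. So it suffices to find, in the
convex hull of any given tail, a $U$ with $\|US\|_{\cb}<\lambda$. If there were none,
some norm-one functional $f$ on $\cb(E,X)$ would satisfy $\re f(U_\alpha S)\ge\lambda$ on
that tail. Extend $f$ to $\cb(E,Y)$ with norm one. For $\theta:E\to X$ with
$\|\theta\|_{\cb}\le\lambda$, (iii) gives
\[
\lambda\ge\varlimsup_\alpha\re f\bigl(\theta-(I-U_\alpha)S\bigr)
\ge\re f(\theta)-\|S\|_{\cb}+\lambda .
\]
Taking the supremum over $\theta$ yields $\|S\|_{\cb}\ge\lambda$, a contradiction.

2. For the weak special M-cai's of \cite{AR}, \eqref{e:good} is required only on
$X\oplus_\infty Y$. This still gives (iii), so Theorem~\ref{t:gen} applies to them by
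Remark~1. Also, if $\varphi$ has exact lifts of cb norm less than $\lambda+\ep$ on every
finite-dimensional subspace, for every $\ep>0$, then rescaling shows that it is
$\lambda$-locally liftable. We thus recover \cite[Theorem $2.4'$]{AR}, with the bound
$\lambda$.

3. The same holds for \cite[Theorem 2.8]{AR}. There the local hypothesis is that, for
every $\ep>0$, each finite-dimensional subspace of $Y/X$ has a lift into $Y$ which extends
to a map $Y/X\to Y^{**}$ of norm less than $\lambda+\ep$. As in \cite{AR}, we use the
maximal operator space structure. Give a separable subspace $Z$ of $Y/X$ the structure
inherited from $\MAX(Y/X)$. The local lifts then have cb norm less than $\lambda+\ep$, so
the inclusion $Z\to Y/X$ has a lift of norm at most $\lambda$.
\end{remarks}

Finally we deduce the theorem of Oikhberg and Rosenthal which is the principal
application in \cite{AR}. The reduction to a lifting problem is not new; compare
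\cite{AR} and Ozawa's independent proof \cite{O}.

\begin{corollary}[\cite{OR}]
Let $X\subset Y$ be separable operator spaces, with $Y$ $\lambda$-locally reflexive for
some $\lambda$. Every complete isomorphism $T$ of $X$ onto $\K$ extends to a completely
bounded map from $Y$ to $\K$.
\end{corollary}

\begin{proof}
Extend $T$ to a completely bounded map $T':Y\to B(\ell^2)=\K^{**}$. Let $q$ be the
quotient map of $B(\ell^2)$ onto $B(\ell^2)/\K$, and define $\varphi$ on $Y/X$ by
$\varphi\pi=qT'$. The map $y\mapsto y-(T^{-1})^{**}T'y$ vanishes on $X$, and so induces a
completely bounded $\sigma:Y/X\to Y^{**}$ with $\pi^{**}\sigma=I_{Y/X}$. As in the proof
of Lemma~\ref{l:local}, it follows that $I_{Y/X}$ is locally liftable with some constant.
Composing the local lifts with $T'$, we see that $\varphi$ is too. Theorem~\ref{t:gen}(a),
applied to the nuclear ideal $\K$ in $B(\ell^2)$, gives a completely bounded
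$L:Y/X\to B(\ell^2)$ with $qL=\varphi$. Then $T'-L\pi$ extends $T$ and maps $Y$ into $\K$.
\end{proof}

\end{document}
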